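# A short proof of the Roubíček–Tomassetti existence theorem for hydrogen storage in metal hydrides

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roubíček and Tomassetti proved the existence of weak solutions for a system coupling viscoelasticity, an activated phase transformation, hydrogen diffusion and heat conduction. We give a shorter proof, without discretisation and without a topological fixed-point argument. The phase field and the concentration are treated as one variable driven by one convex functional. After a Moreau–Yosida regularisation and a time delay, this variable solves a Lipschitz ordinary differential equation. A single monotonicity inequality then identifies the limit and gives strong convergence of the dissipation. We also correct the printed statement and show by examples that the corrections are needed.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain with boundary $\Gamma$. Put $I=(0,T)$, $Q=\Omega\times I$ and $\Sigma=\Gamma\times I$. The unknowns in the model of [RT14] are the displacement $u$, a phase field $\chi$ with values in $K\subset\mathbb R^N$, the concentration $c$ and the thermal energy $w$:

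$$\varrho\ddot u-\operatorname{div}\big(\mathbb C(\varepsilon(u)-E\chi)+\mathbb D\varepsilon(\dot u)+\sigma\big)=f,\tag{1a}$$

$$\alpha\dot\chi+\partial\zeta(\dot\chi)-\lambda\Delta\chi+\varphi_\chi+E^\top\mathbb C(E\chi-\varepsilon(u))+s+\xi\ni0,\qquad \xi\in N_K(\chi),\tag{1b}$$

$$\dot c-\operatorname{div}(\mathsf M\nabla\mu)=0,\qquad \mu=\varphi_c,\tag{1c}$$

$$\dot w-\operatorname{div}(\mathsf K\nabla w+\mathsf L\nabla\chi)=d+b+q.\tag{1d}$$

Here $\varepsilon(u)$ is the symmetric gradient and $N_K$ is the normal cone. The function $\varphi$ depends on $(\chi,c)$, the functions $\sigma,s$ on $(\chi,w)$, and $\mathsf M,\mathsf K,\mathsf L$ on $(\varepsilon(u),\chi,c,w)$. The dissipative and adiabatic heat sources are

$$d=\mathbb D\varepsilon(\dot u):\varepsilon(\dot u)+\alpha|\dot\chi|^2+\zeta(\dot\chi)+\mathsf M\nabla\mu\cdot\nabla\mu,\qquad b=\sigma:\varepsilon(\dot u)+s\cdot\dot\chi .$$

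On $\Sigma$ we require $\partial_n\chi=0$, and the normal components of the three expressions under $\operatorname{div}$ equal $f_s,h_s,q_s$ respectively. The initial value of $(u,\dot u,\chi,c,w)$ is $(u_0,v_0,\chi_0,c_0,w_0)$.

### Previous results

Existence for hydride models without strain was proved by Bonetti, Frémond and Lexcellent [BFL], Chiodaroli [Ch], and Bonetti, Colli and Laurençot [BCL]. Existence for (1) is Theorem 3.2 of Roubíček and Tomassetti [RT14].

Their proof uses a semi-implicit time discretisation designed to satisfy a discrete energy inequality. Each time step requires a minimisation and two nonlinear elliptic problems solved by fixed-point arguments. Two lemmas of a priori estimates and a nine-step convergence proof follow. The sequel [RT15], which adds damage and omits thermal expansion, also uses a semi-implicit scheme. See [KR] for the general theory of such models. I know of no other proof for (1).

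### What is new

The contribution is a simpler proof, based on three observations.

1. After adding a multiple of $|\chi|^2$, the energy of the pair $(\chi,c)$ is jointly convex. So (1b) and (1c) form one subdifferential equation in $L^2\times(H^1)^*$. One textbook chain rule and one inequality, (14) below, handle the limit in both.
2. The coupling forces grow at most linearly in $\varepsilon(u)$ and $\sqrt w$. The estimates therefore need no cancellations, and the couplings can simply be delayed. Every approximate subproblem is then Lipschitz and uniquely solvable.
3. Equation (1a) is linear in $u$. Strong convergence of strain and strain rate is just continuous dependence on the data.

There are no interpolants and no discrete energy inequality. We need no estimates of $\ddot u$, $\nabla c$, $\Delta\chi$ or $\xi$ for the approximations. No result of [RT14] is used, and the gradient estimate for $w$, which is quoted there, is proved here.

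The individual devices are classical. The delay goes back to Tonelli and is combined with Yosida regularisation, for a different system, in [CGS]. Regularising a doubly nonlinear inclusion into an ODE follows Colli and Visintin [CV]. Diffusion as a subdifferential flow in a dual space is due to Brezis [B71]. The test functions in Lemma 2(iii) and Section 6 come from [BS] and [BG]. Inequality (14) is a form of Minty's argument, and [RT14] also obtains strong convergence from an energy identity.

## 2. The theorem

Write $H=L^2(\Omega)$ and $V=H^1(\Omega)$, also for vector-valued functions. The product and norm of $H$ are $(\cdot,\cdot)$ and $\|\cdot\|$. The operator $\Delta:V\to V^*$ is the Neumann Laplacian, so $\Delta\chi\in H$ includes the condition $\partial_n\chi=0$. We assume the following, for some $\kappa,C>0$.

**(H1)** $\varrho,\alpha,\lambda>0$. The tensors $\mathbb C=\mathbb C^\top$ and $\mathbb D$ are positive definite on symmetric matrices, and $E:\mathbb R^N\to\mathbb R^{3\times3}_{\rm sym}$ is linear. The set $K$ is compact and convex. The function $\zeta:\mathbb R^N\to\mathbb R$ is convex and positively 1-homogeneous.

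**(H2)** $\varphi\in C^2(K\times[0,\infty))$, and
$$\varphi\ge\kappa c^2,\quad \varphi_{cc}\ge\kappa,\quad \varphi_{\chi\chi}\ge-C,\quad |\varphi_{\chi c}|\le C,\quad \varphi_{\chi c}(\cdot,0)=0,\quad |\varphi_c|\le C(1+\varphi).$$

**(H3)** $\sigma,s,\mathsf M,\mathsf K,\mathsf L$ are continuous, $\mathsf M,\mathsf K\ge\kappa$ as quadratic forms, $|\mathsf M|\le C$, and $|\sigma|+|s|+|\mathsf L|\le C\sqrt{1+w}$.

**(H4)** $f\in L^2(I;L^{6/5}(\Omega))$, $f_s,h_s\in L^2(I;L^{4/3}(\Gamma))$, $q\in L^1(Q)$ and $q_s\in L^1(\Sigma)$. Also $u_0,\chi_0\in V$, $v_0\in H$, $\chi_0\in K$ a.e., $c_0,w_0\ge0$, and $\varphi(\chi_0,c_0),w_0\in L^1(\Omega)$.

**(H5)** $\mathsf K$ is bounded; $\zeta,h_s,q,q_s\ge0$; and $\sigma,s,\mathsf L$ vanish at $w=0$.

Define $F,h\in L^2(I;V^*)$ by $\langle F,v\rangle=\int_\Omega f\cdot v+\int_\Gamma f_s\cdot v$ and $\langle h,v\rangle=\int_\Gamma h_sv$. Put

$$\mathcal E=\int_\Omega\frac\varrho2|\dot u|^2+\frac12\mathbb C(\varepsilon(u)-E\chi):(\varepsilon(u)-E\chi)+\varphi(\chi,c)+\frac\lambda2|\nabla\chi|^2 .$$

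**Theorem 1.** *Under (H1)–(H5) there are functions*

- $u\in H^1(I;V)$ *with* $\ddot u\in L^2(I;V^*)$,
- $\chi\in L^\infty(I;V)\cap H^1(I;H)$ *with* $\Delta\chi\in L^2(Q)$, *and* $\xi\in L^2(Q)$,
- $0\le c\in L^2(I;V)\cap H^1(I;V^*)\subset C(\bar I;H)$, *and* $\mu=\varphi_c(\chi,c)\in L^2(I;V)$,
- $0\le w\in L^\infty(I;L^1(\Omega))\cap L^r(I;W^{1,r}(\Omega))$ *for all* $1\le r<5/4$, *with* $\dot w\in L^1(I;H^3(\Omega)^*)$,

*which take the initial values and solve (1) in the following sense. The inclusions (1b) hold a.e. in $Q$. For a.e. $t$ and all $v\in V$,*

$$\varrho\langle\ddot u,v\rangle+\big(\mathbb C(\varepsilon(u)-E\chi)+\mathbb D\varepsilon(\dot u)+\sigma,\varepsilon(v)\big)=\langle F,v\rangle,\tag{2a}$$

$$\langle\dot c,v\rangle+(\mathsf M\nabla\mu,\nabla v)=\langle h,v\rangle.\tag{2b}$$

*For all $v\in C^1(\bar Q)$ with $v(T)=0$,*

$$\int_Q(\mathsf K\nabla w+\mathsf L\nabla\chi)\cdot\nabla v-w\dot v=\int_Q(d+b+q)v+\int_\Sigma q_sv+\int_\Omega w_0v(0).\tag{2c}$$

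*Total energy is conserved: for every $t\in\bar I$,*

$$\mathcal E(t)+\int_\Omega w(t)=\mathcal E(0)+\int_\Omega w_0+\int_0^t\Big(\langle F,\dot u\rangle+\langle h,\mu\rangle+\int_\Omega q+\int_\Gamma q_s\Big).\tag{3}$$

*If $\Omega$ is smooth, then $\chi\in L^2(I;H^2(\Omega))$.*

In (3), $\int_\Omega w(t)$ means $\langle w(t),1\rangle$ for the representative that is continuous in $H^3(\Omega)^*$.

### Comparison with the printed statement

The hypotheses listed in [RT14] imply (H1)–(H4), given the usual conventions: $\varrho>0$, $\mathbb C$ symmetric, and continuous coefficients. No class is specified there for $h_s$, and we use that of $f_s$. Indeed, their bound $\varphi\le C(1+c^3)$ and convexity give
$$\varphi_c(\chi,0)\le\varphi_c(\chi,c)\le\frac{\varphi(\chi,2c+1)}{c+1}\le C(1+c^2).$$
Their assumption $c_0\in H^1$ gives $\varphi(\chi_0,c_0)\in L^1$. Their bounds on $\sigma$ and $s$, taken at $c=0$, are those in (H3).

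Apart from evident misprints in the weak formulation and the energy balance, the printed theorem needs two corrections.

- It does not list (H5), although its proof needs these conditions. For instance, the proof of Lemma 4.1 there explicitly uses $\sigma=s=0$ for $w\le0$.
- Its definition of solution asks for $\mu\in L^\infty(I;V)$. Its energy estimate controls $\nabla\mu$ only in $L^2(Q)$, and its convergence proof uses $L^2(I;V)$.

Section 8 shows that the assertion $\mu\in L^\infty(I;V)$ is false and that no condition in (H5) can be deleted. Theorem 1 contains every other assertion of the printed theorem.

## 3. Standard tools

Besides the inequalities of Korn, Poincaré, Sobolev and Gronwall, we use three textbook results.

**(T1) Lions' theorem** ([Z, Theorem 30.A], after multiplying the unknown by $e^{-kt}$). Let $\mathcal V\subset\mathcal H\subset\mathcal V^*$ be a triple of separable Hilbert spaces. Let $\mathcal A(t,\cdot):\mathcal V\to\mathcal V^*$ be uniformly Lipschitz and measurable in $t$, with $\mathcal A(\cdot,0)\in L^2(I;\mathcal V^*)$. Suppose that, for some $\gamma,k>0$,
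$$\langle\mathcal A(t,v)-\mathcal A(t,v'),v-v'\rangle\ge\gamma\|v-v'\|_{\mathcal V}^2-k\|v-v'\|_{\mathcal H}^2 .$$
Then $\dot v+\mathcal A(t,v)=0$ has a unique solution in $L^2(I;\mathcal V)\cap H^1(I;\mathcal V^*)$ for each initial value in $\mathcal H$. For $\mathcal V=\mathcal H$ this is the Picard–Lindelöf theorem.

We also use the usual rule $\frac d{dt}\int_\Omega\beta(v)=\langle\dot v,\beta'(v)\rangle$ for $v\in L^2(I;V)\cap H^1(I;V^*)$ and Lipschitz $\beta'$.

**(T2) Convex analysis** ([B73, Chapter II and Lemma 3.3]). Let $X$ be a Hilbert space and $\Phi:X\to[0,\infty]$ be proper, convex and lower semicontinuous, with subdifferential $\partial\Phi\subset X\times X^*$.

(a) Let $\Phi_\tau(z)=\min_y\{\Phi(y)+\|z-y\|_X^2/(2\tau)\}$, with minimiser $J_\tau z$. Then $\Phi_\tau\le\Phi$, $\Phi_\tau$ is $C^1$, the maps $J_\tau$ and $D\Phi_\tau$ are Lipschitz, and $D\Phi_\tau(z)\in\partial\Phi(J_\tau z)$.

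(b) The relation "$p(t)\in\partial\Phi(z(t))$ for a.e. $t$" is preserved when $z$ converges strongly in $L^2(I;X)$ and $p$ converges weakly in $L^2(I;X^*)$.

(c) If this relation holds with $z\in H^1(I;X)$ and $p\in L^2(I;X^*)$, then $\Phi(z)$ is absolutely continuous on $\bar I$, with derivative $\langle p,\dot z\rangle$.

**(T3) The Aubin–Lions–Simon lemma** ([S, Corollary 4]). Let $1<r<\infty$. A set bounded in $L^r(I;W^{1,r}(\Omega))$, with time derivatives bounded in $L^1(I;H^3(\Omega)^*)$, is relatively compact in $L^r(Q)$.

As a first application, let $P\in L^2(Q)$ and consider the linear problem

$$\varrho\langle\ddot u,v\rangle+(\mathbb C\varepsilon(u)+\mathbb D\varepsilon(\dot u)+P,\varepsilon(v))=\langle F,v\rangle\quad(v\in V),\qquad u(0)=u_0,\quad \dot u(0)=v_0.\tag{4}$$

By Korn's inequality, (T1) applies to $(u,\dot u)$ with $\mathcal V=V\times V$ and $\mathcal H=V\times H$. So (4) has a unique solution. Testing with $\dot u$ and using Gronwall's lemma gives

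$$\|u(t)\|_V^2+\int_0^t\|\dot u\|_V^2\le C\Big(\|u_0\|_V^2+\|v_0\|^2+\int_0^t\big(\|F\|_{V^*}^2+\|P\|^2\big)\Big).\tag{5}$$

By linearity, $P\mapsto u$ is continuous from $L^2(Q)$ to $H^1(I;V)$.

## 4. One convex functional

By (H2), $\mu_*=\varphi_c(\chi,0)$ does not depend on $\chi$. For $c<0$ set $\varphi(\chi,c)=\varphi(\chi,0)+\mu_*c+\frac\kappa2c^2$. Then

$$\psi(\chi,c)=\varphi(\chi,c)+\tfrac\Lambda2(1+|\chi|^2)$$

is $C^1$ on $K\times\mathbb R$. On each side of $c=0$, its second derivative in a direction $(x,t)$ is at least $(\Lambda-C)|x|^2-2C|x||t|+\kappa t^2$. Fix $\Lambda$ so large that $\psi$ is uniformly convex and $\psi\ge\kappa c^2/4$. By (H2) we also have

$$|\psi_c|\le C(1+\psi),\qquad |\psi_\chi|\le C(1+|c|).\tag{6}$$

Let $X=H\times V^*$, so that $X^*=H\times V$. The space $Z=V\times H$ embeds compactly in $X$. Define

$$\Phi(\chi,c)=\int_\Omega\frac\lambda2|\nabla\chi|^2+\psi(\chi,c)\quad\text{if }(\chi,c)\in Z\text{ and }\chi\in K\text{ a.e.},$$

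and $\Phi=\infty$ elsewhere in $X$. By (H4), $\Phi$ is finite at $z_0=(\chi_0,c_0)$.

**Lemma 2.** *(i) $\Phi$ is convex. Its sublevel sets are bounded in $Z$ and compact in $X$, so $\Phi$ is lower semicontinuous. If $p\in\partial\Phi(y)$ and $p'\in\partial\Phi(y')$, then*
$$\|y-y'\|_Z^2\le C\langle p-p',y-y'\rangle.$$

*Now let $(\eta,\mu)\in\partial\Phi(\chi,c)$.*

*(ii) We have $\mu=\varphi_c(\chi,c)$, $c\in V$, and*
$$\|\mu\|_V\le C\big(\|\nabla\mu\|+1+\Phi(\chi,c)\big),\qquad \|\nabla c\|\le C(\|\nabla\mu\|+\|\nabla\chi\|).$$

*(iii) With $G=\eta-\psi_\chi(\chi,c)\in H$, we have $\Delta\chi\in H$, $\lambda\|\Delta\chi\|\le\|G\|$, and $\xi:=G+\lambda\Delta\chi\in N_K(\chi)$ a.e.*

*Proof.* (i) $\Phi$ stays convex after subtracting a small multiple of $\|\cdot\|_Z^2$, which gives the inequality. Sublevel sets are bounded and convex in $Z$, and closed by Fatou's lemma. They are therefore weakly compact in $Z$ and compact in $X$.

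(ii) Vary $c$ by bounded functions vanishing outside $\{|c|\le k\}$, for arbitrary $k$. This gives $\mu=\psi_c=\varphi_c$. The first bound follows from (6) and Poincaré's inequality. For the second, apply difference quotients to the following consequence of (H2):
$$\kappa|c(x)-c(x')|\le|\mu(x)-\mu(x')|+C|\chi(x)-\chi(x')|.$$

(iii) Varying $\chi$ towards a $K$-valued $v\in V$, and using (6), gives

$$(G,v-\chi)\le\lambda(\nabla\chi,\nabla(v-\chi)).\tag{7}$$

For $\delta>0$ let $v\in V$ solve $v-\delta\Delta v=\chi$. If $K$ lies in the half-space $\{x:\nu\cdot x\le k\}$, testing with $\nu(\nu\cdot v-k)^+$ shows that $\nu\cdot v\le k$. Hence $v$ is $K$-valued, and (7) yields
$$\delta(G,\Delta v)\le\lambda(\nabla\chi,\nabla(v-\chi))\le\lambda(\nabla v,\nabla(v-\chi))=-\lambda\delta\|\Delta v\|^2 .$$
Thus $\lambda\|\Delta v\|\le\|G\|$. Since $v\rightharpoonup\chi$ in $V$ as $\delta\to0$, the same bound holds for $\Delta\chi$.

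Now (7) reads $(\xi,v-\chi)\le0$. This extends to all $K$-valued $v\in H$, by approximating in $H$ and projecting pointwise onto $K$. Hence $\xi\in N_K(\chi)$ a.e. ∎

Let $R=(\alpha\,\mathrm{id}+\partial\zeta)^{-1}:\mathbb R^N\to\mathbb R^N$. Since $\partial\zeta$ is monotone and bounded and $\zeta$ is 1-homogeneous, the values $a=R(x)$ and $a'=R(x')$ satisfy

$$\alpha|a-a'|^2\le(x-x')\cdot(a-a'),\qquad x\cdot a=\alpha|a|^2+\zeta(a),\qquad |x|\le\alpha|a|+C.\tag{8}$$

In particular $R$ is Lipschitz. Evaluate $\mathsf M,\mathsf K,\mathsf L$ at $c^+$ when $c<0$, and abbreviate

$$P=\sigma-\mathbb CE\chi,\qquad g=\Lambda\chi+E^\top\mathbb C(\varepsilon(u)-E\chi)-s,$$

$$\ell=\mathsf L/\sqrt{1+w},\qquad \langle A\mu,v\rangle=(\mathsf M\nabla\mu,\nabla v).$$

Then $\ell$ is bounded and (2a) is (4). By Lemma 2, the relations (1b), (2b) and $\mu=\varphi_c$ all follow from one equation for $z=(\chi,c)$:

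$$\dot z=\big(R(g-\eta),\;h-A\mu\big),\qquad(\eta,\mu)\in\partial\Phi(z).\tag{9}$$

## 5. Approximate solutions

Let $\tau=T/n$ with $n\in\mathbb N$. A hat denotes delay by $\tau$. Thus $\hat g(t)=g(t-\tau)$ for $t>\tau$, while for $t\le\tau$ we compute $\hat g(t)$ from the initial data. We use the truncation and the cut-off

$$[x]=\frac{x}{1+\tau|x|},\qquad\theta(w)=\min\{1,w^+/\tau\}.$$

The approximate problem has three parts.

**Mechanics.** $u$ solves (4) with $\hat P$ in place of $P$.

**Phase and concentration.** $z:\bar I\to X$ solves the ODE

$$\dot z=(a,\;h-\hat A\mu),\qquad a=R(\hat g-\eta),\qquad p=(\eta,\mu)=D\Phi_\tau(z),\qquad z(0)=z_0.\tag{10}$$

The approximate phase field and concentration are *defined* by $y=(\chi,c)=J_\tau z$. Thus $p\in\partial\Phi(y)$, $\chi$ is $K$-valued, and $y\in C(\bar I;Z)$ by Lemma 2(i).

**Heat.** $w(0)=[w_0]$ and, for all $v\in V$,

$$\langle\dot w,v\rangle+\Big(\hat{\mathsf K}\nabla w+\theta(w)\sqrt{1+w^+}\,[\hat\ell\nabla\chi],\nabla v\Big)=\big([d+q]+\theta(w)[b],v\big)+\int_\Gamma[q_s]v.\tag{11}$$

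Here $d$ and $b$ are computed with $a,\hat{\mathsf M},\hat\sigma,\hat s$ in place of $\dot\chi,\mathsf M,\sigma,s$.

We solve these problems successively on the intervals $[k\tau,(k+1)\tau]$, on each of which the hatted quantities are already known. The first problem is (4). The second has a globally Lipschitz right-hand side in $X$. In the third, all brackets are then known bounded functions, and $\theta(w)$ and $\theta(w)\sqrt{1+w^+}$ are Lipschitz in $w$. So (T1) applies, by Young's inequality.

Finally, test (11) with $\min\{w,0\}$. The terms containing $\theta$ vanish, and $d+q$ and $q_s$ are nonnegative. Hence $w\ge0$, and the construction continues up to $T$.

## 6. Estimates

Constants are now independent of $\tau$.

**Energy.** Let $U(t)=1+\int_0^t\big(\|u\|_V^2+\|w\|_{L^1}\big)$. By (H3) and the boundedness of $K$,
$$\int_0^t\big(\|\hat P\|^2+\|\hat g\|^2+\|\hat\sigma\|^2+\|\hat s\|^2\big)\le CU(t).$$
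By (10) and (8),

$$\frac d{dt}\Phi_\tau(z)=\langle p,\dot z\rangle=(\hat g,a)+\langle h,\mu\rangle-\int_\Omega\big(\alpha|a|^2+\zeta(a)+\hat{\mathsf M}\nabla\mu\cdot\nabla\mu\big).\tag{12}$$

Lemma 2(ii), the bound $\Phi(y)\le\Phi_\tau(z)$ and Young's inequality give
$$\frac d{dt}\Phi_\tau(z)+\frac\alpha2\|a\|^2+\frac\kappa2\|\nabla\mu\|^2\le C\big(\|\hat g\|^2+\|h\|_{V^*}^2\big)+C\|h\|_{V^*}\big(1+\Phi_\tau(z)\big).$$
Since $\Phi_\tau(z_0)\le\Phi(z_0)$, Gronwall's lemma and (5) yield
$$\|u(t)\|_V^2+\Phi_\tau(z(t))+\int_0^t\big(\|\dot u\|_V^2+\|a\|^2+\|\nabla\mu\|^2\big)\le CU(t).$$
Hence $\int_0^t\int_\Omega(d+|b|)\le CU(t)$, and (11) with $v=1$ gives $\|w(t)\|_{L^1}\le CU(t)$. Therefore $\dot U\le CU$, so $U\le C$.

Bounding $\eta$ by (8) and $\mu$ by Lemma 2(ii), we obtain

$$\sup_t\big(\Phi_\tau(z)+\|y\|_Z+\|w\|_{L^1}\big)+\|p\|_{L^2(I;X^*)}+\|\dot z\|_{L^2(I;X)}+\|d\|_{L^1(Q)}+\|b\|_{L^1(Q)}\le C.\tag{13}$$

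**The gradient of $w$.** Put $W=1+w$ and let $0<\delta<1$. Test (11) with $1-W^{-\delta}$. This function lies in $[0,1]$, and its primitive in $w$ lies in $[0,w]$. By (13),
$$\delta\int_QW^{-1-\delta}\big(\kappa|\nabla w|^2-CW^{1/2}|\nabla\chi||\nabla w|\big)\le C.$$
Since $\nabla\chi$ is bounded in $L^2(Q)$, Young's inequality gives $\int_QW^{-1-\delta}|\nabla w|^2\le C_\delta$.

Thus $W^{(1-\delta)/2}$ is bounded in $L^2(I;V)\subset L^2(I;L^6)$. By Hölder's inequality,
$$\int_QW^{5/3-\delta}\le\int_I\|W^{(1-\delta)/2}\|_{L^6}^2\,\|W\|_{L^1}^{2/3}\le C_\delta .$$
Given $1\le r<5/4$, choose $\delta$ with $(1+\delta)r/(2-r)\le5/3-\delta$. Then
$$|\nabla w|^r\le W^{-1-\delta}|\nabla w|^2+W^{(1+\delta)r/(2-r)}$$
shows that $w$ is bounded in $L^r(I;W^{1,r})$.

The flux and the bulk source in (11) are now bounded in $L^1(Q)$, and $[q_s]$ is bounded in $L^1(\Sigma)$. As $H^3(\Omega)\subset C^1(\bar\Omega)$, the derivative $\dot w$ is bounded in $L^1(I;H^3(\Omega)^*)$.

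## 7. Passage to the limit

Approximate solutions now carry the index $\tau$. We let $\tau\to0$ and pass to subsequences freely.

**Step 1: compactness and the mechanical equation.** By (13), the $z_\tau$ are equicontinuous in $X$, the $y_\tau$ take values in a fixed compact subset of $X$, and $\|z_\tau-y_\tau\|_X^2\le C\tau$. The Arzelà–Ascoli theorem and weak compactness give
$$z_\tau,\,y_\tau\to z=(\chi,c)\ \text{ in }C(\bar I;X),\qquad \dot z_\tau\rightharpoonup\dot z\ \text{ in }L^2(I;X),\qquad p_\tau\rightharpoonup p=(\eta,\mu)\ \text{ in }L^2(I;X^*).$$
We have $z\in L^\infty(I;Z)$, and $p\in\partial\Phi(z)$ a.e. by (T2b). The inequality in Lemma 2(i) then shows that $y_\tau\to z$ in $L^2(I;Z)$.

By (T3), $w_\tau\to w\ge0$ in $L^1(Q)$ and a.e., and weakly in $L^r(I;W^{1,r})$ for $1<r<5/4$. Fatou's lemma gives $w\in L^\infty(I;L^1)$.

Delay preserves strong convergence in $L^1(Q)$ and $L^2(Q)$, because translations are continuous. By (H3) and Vitali's theorem, $\hat\sigma_\tau,\hat s_\tau,\hat P_\tau$ therefore converge in $L^2(Q)$ to $\sigma,s,P$, evaluated at the limit. Continuous dependence in (4) gives
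$$u_\tau\to u\quad\text{in }H^1(I;V),$$
where $u$ solves (2a) with its initial conditions and $\ddot u\in L^2(I;V^*)$. Consequently $\hat g_\tau\to g$ in $L^2(Q)$, and $\hat{\mathsf M}_\tau,\hat{\mathsf K}_\tau,\hat\ell_\tau$ converge boundedly a.e. to $\mathsf M,\mathsf K,\ell$.

**Step 2: the phase and diffusion equations.** Put $a=R(g-\eta)$ and $m_\tau=(a,\,h-\hat A_\tau\mu)$. By dominated convergence, $m_\tau\to(a,\,h-A\mu)$ strongly in $L^2(I;X)$. By (8), (10) and $\hat{\mathsf M}_\tau\ge\kappa$,

$$\begin{aligned}\int_I\big(\alpha\|a_\tau-a\|^2+\kappa\|\nabla(\mu_\tau-\mu)\|^2\big)&\le\int_I(\hat g_\tau-g,a_\tau-a)-\int_I\langle p_\tau-p,\dot z_\tau-m_\tau\rangle\\&=\int_I\langle p,\dot z\rangle-\int_I\langle p_\tau,\dot z_\tau\rangle+o(1)\\&=\Phi(z(T))-\Phi(z_0)-\Phi_\tau(z_\tau(T))+\Phi_\tau(z_0)+o(1)\\&\le\Phi(z(T))-\Phi(y_\tau(T))+o(1).\end{aligned}\tag{14}$$

The second line uses the convergences of Step 1, and the third uses the chain rule (T2c). By lower semicontinuity, the last line has nonpositive upper limit.

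Hence $a_\tau\to a$ and $\nabla\mu_\tau\to\nabla\mu$ strongly in $L^2(Q)$. So (10) converges to (9), and in particular $a=\dot\chi$. Lemma 2 now gives (1b), (2b), $\mu=\varphi_c(\chi,c)$, $\Delta\chi,\xi\in L^2(Q)$ and $c\in L^2(I;V)$. For smooth $\Omega$, regularity for the Neumann problem gives $\chi\in L^2(I;H^2)$.

On $\{c<0\}$ we have $\mu=\mu_*+\kappa c$, so $\nabla\mu=\kappa\nabla c$ a.e. there. Testing (2b) with $\min\{c,0\}$ and using $h_s\ge0$ gives $\frac d{dt}\|\min\{c,0\}\|^2\le0$. Thus $c\ge0$, and the extensions to $c<0$ play no role.

**Step 3: the heat equation.** Steps 1 and 2 give
$$d_\tau\to d,\quad b_\tau\to b\quad\text{in }L^1(Q),\qquad \hat\ell_\tau\nabla\chi_\tau\to\ell\nabla\chi\quad\text{in }L^2(Q).$$
These limits are unchanged by the truncation $[\cdot]$, which is 1-Lipschitz, fixes $0$ and tends to the identity.

The last two limits are also unchanged by the factor $\theta(w_\tau)\in[0,1]$. Indeed, this factor tends to $1$ a.e. on $\{w>0\}$, while $b$ and $\ell$ vanish on $\{w=0\}$ by (H5).

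Finally, $\sqrt{1+w_\tau}\to\sqrt{1+w}$ in $L^2(Q)$, and $\hat{\mathsf K}_\tau\nabla w_\tau\rightharpoonup\mathsf K\nabla w$ in $L^r(Q)$ for $1<r<5/4$. So (11), integrated by parts in time, converges to (2c). The flux and sources in (2c) are integrable, which gives $\dot w\in L^1(I;H^3(\Omega)^*)$ and $w(0)=w_0$.

**Step 4: energy conservation.** By (T2c) and (9), identity (12) holds for the limit, with $\Phi$ in place of $\Phi_\tau$ and without hats. Add (2a) with $v=\dot u$. The terms containing $\Lambda$ cancel, leaving
$$\dot{\mathcal E}=\langle F,\dot u\rangle+\langle h,\mu\rangle-\int_\Omega(d+b).$$
Test functions independent of $x$ in (2c) give $\frac d{dt}\int_\Omega w=\int_\Omega(d+b+q)+\int_\Gamma q_s$. Adding and integrating proves (3). This completes the proof of Theorem 1. ∎

**Remark.** In [RT14], (1b) is written as the following inequality for $v\in C^1(\bar Q;\mathbb R^N)$:

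$$\begin{aligned}\int_Q\Big(\zeta(v)-\zeta(\dot\chi)+\big(\alpha\dot\chi+\varphi_\chi+E^\top\mathbb C(E\chi-\varepsilon(u))+s+\xi\big)\cdot(v-\dot\chi)+\lambda\nabla\chi:\nabla v\Big)\\ \ge\frac\lambda2\big(\|\nabla\chi(T)\|^2-\|\nabla\chi_0\|^2\big).\end{aligned}\tag{15}$$

To obtain it, multiply (1b) by $v-\dot\chi$, use the definition of $\partial\zeta$, and apply (T2c) to the Dirichlet integral on $H$.

## 8. Why the printed statement must be corrected

This section is not part of the proof. Take $\Omega=(0,\pi)^3$, $T=N=\varrho=\alpha=\lambda=1$, $K=[-1,1]$ and $\varphi=c^2$. Let $\mathbb C,\mathbb D,\mathsf M,\mathsf K$ be identities, and let all other coefficients and data be zero. Each example changes only the items named, and each satisfies all hypotheses listed in [RT14].

**(a) $\mu\in L^\infty(I;V)$ can fail, even under (H5).** Take $\varphi=c^2+c^3$ and $c_0=|x|^{-1/3}\in V$. Suppose $\mu=2c+3c^2\in L^\infty(I;V)$. Since $c\ge0$, it follows that $c\in L^\infty(I;V)$. Together with $c\in C(\bar I;V^*)$, this gives $c(t)\to c_0$ in $H$ as $t\to0$. Weak compactness then gives $2c_0+3c_0^2\in V$. But $c_0^2=|x|^{-2/3}\notin V$.

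**(b) Signs of the sources.** If $h_s=-1$, then $\int_\Omega c(t)<0$ for $t>0$. If $q=-1$ or $q_s=-1$, the right side of (3) is negative, whereas the left side is nonnegative.

**(c) The condition on $\sigma$.** Take $\sigma=\mathrm{Id}$, $v_0=-x/2$ and $f_s=(1-t)n/2$, where $n$ is the outer normal. Necessarily $u=-tx/2$ and $\chi=c=0$. Then $d+b=-3/4$, so $\int_\Omega w(t)<0$.

**(d) The conditions on $s$ and $\zeta$.** Take $\varphi=c^2+1-\chi$, and either $s=2$ or $\zeta(a)=2a$. Then $u=0$, $c=0$, and (1b) has the unique solution $\chi=-t$. Now $d+b=-1$, so again $\int_\Omega w(t)<0$.

**(e) The condition on $\mathsf L$.** Take $\mathsf L=\mathrm{Id}$, $\zeta=|\cdot|$ and $\chi_0=\cos x_1$. Since $\xi\dot\chi=0$ a.e., inequality (15) with $v=0$ gives
$$\int_Q\big(|\dot\chi|^2+|\dot\chi|\big)\le\tfrac12\|\nabla\chi_0\|^2-\tfrac12\|\nabla\chi(T)\|^2\le(-\Delta\chi_0,\chi_0-\chi(T))\le\int_Q|\dot\chi|.$$
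So $\chi=\chi_0$, all heat sources vanish, and $\int_\Omega w=0$. If $w\ge0$, then $w=0$. Now (2c) says that $\int_Q\nabla\chi_0\cdot\nabla v=0$ for all test functions, which is false.

**(f) An upper bound on $\mathsf K$.** Take $\mathsf K=\operatorname{diag}(1+|\varepsilon|^8,1,1)$, $u_0=(0,0,x_3^{3/4})$, $v_0=-u_0$ and $f=e^{-t}u_0$. Let $q_s=1+\cos x_1$ on the face $x_3=0$, and $q_s=0$ elsewhere. Then $u=e^{-t}u_0$, so integrability of the flux in (2c) forces $x_3^{-2}\partial_1w\in L^1(Q)$.

Test (2c) with $v=(1-t)\,\omega(x_3/\delta)\cos x_1$, where $\omega\in C_c^\infty(-1,1)$ equals $1$ near $0$. Integrating by parts in $x_3$ and then in $x_1$ gives
$$\Big|\int_Q\partial_3w\,\partial_3v\Big|=\Big|\int_Q(1-t)\,\delta^{-2}\omega''(x_3/\delta)\sin x_1\,\partial_1w\Big|\le C\int_{Q\cap\{x_3<\delta\}}x_3^{-2}|\partial_1w|\to0$$
as $\delta\to0$. The other integrals over $Q$ tend to $0$ by dominated convergence. But $\int_\Sigma q_sv=\pi^2/4$ for every $\delta$. So no weak solution exists.

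## References

[BG] L. Boccardo, T. Gallouët, Non-linear elliptic and parabolic equations involving measure data, *J. Funct. Anal.* 87 (1989), 149–169.

[BCL] E. Bonetti, P. Colli, Ph. Laurençot, Global existence for a hydrogen storage model with full energy balance, *Nonlinear Anal.* 75 (2012); arXiv:1108.1332.

[BFL] E. Bonetti, M. Frémond, C. Lexcellent, Hydrogen storage: modeling and analytical results, *Appl. Math. Optim.* 55 (2007).

[B71] H. Brezis, Monotonicity methods in Hilbert spaces and some applications to nonlinear partial differential equations, in *Contributions to Nonlinear Functional Analysis*, Academic Press, 1971.

[B73] H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.

[BS] H. Brezis, G. Stampacchia, Sur la régularité de la solution d'inéquations elliptiques, *Bull. Soc. Math. France* 96 (1968), 153–180.

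[Ch] E. Chiodaroli, A dissipative model for hydrogen storage: existence and regularity results, *Math. Methods Appl. Sci.* 34 (2011), 642–669.

[CGS] P. Colli, G. Gilardi, J. Sprekels, Global existence for a nonstandard viscous Cahn–Hilliard system with dynamic boundary condition, arXiv:1608.00854.

[CV] P. Colli, A. Visintin, On a class of doubly nonlinear evolution equations, *Comm. Partial Differential Equations* 15 (1990), 737–756.

[KR] M. Kružík, T. Roubíček, *Mathematical Methods in Continuum Mechanics of Solids*, Springer, 2019.

[RT14] T. Roubíček, G. Tomassetti, Thermomechanics of hydrogen storage in metallic hydrides: modeling and analysis, *Discrete Contin. Dyn. Syst. Ser. B* 19 (2014); arXiv:1309.3227. Statements and numbering refer to the arXiv version.

[RT15] T. Roubíček, G. Tomassetti, Thermomechanics of damageable materials under diffusion: modeling and analysis, *Z. Angew. Math. Phys.* 66 (2015); arXiv:1412.4949.

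[S] J. Simon, Compact sets in the space $L^p(0,T;B)$, *Ann. Mat. Pura Appl.* 146 (1987), 65–96.

[Z] E. Zeidler, *Nonlinear Functional Analysis and its Applications II/B*, Springer, 1990.
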